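\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Radial inhomogeneous Strichartz estimates]
{The exact range of inhomogeneous Strichartz estimates for fractional Schr\"odinger equations in the radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all finite exponents for which the inhomogeneous Strichartz estimate from $L_t^{\tq'}L_x^{\tp'}$ to $L_t^qL_x^p$ holds for $i\partial_tu+|\nabla|^\alpha u=F$ with radial $F$. The result covers all dimensions $n\ge2$, all orders $\alpha>0$, $\alpha\ne1$, any gain or loss of derivatives, and every boundary case. We apply it to equations with small radial potentials in $L_t^\infty L_x^{n/\alpha}$.
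\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{cauchy}
\begin{cases}
i\partial_tu+|\nabla|^\alpha u=F(x,t),\quad (x,t)\in\R^{n+1},\\
u(x,0)=f(x),
\end{cases}
\end{equation}
where $n\ge2$, $\alpha>0$ and $\alpha\neq1$. The orders $1<\alpha<2$ arise in Laskin's fractional quantum mechanics \cite{L}. The solution is
$$u=e^{it|\nabla|^\alpha}f-i\int_0^te^{i(t-s)|\nabla|^\alpha}F(\cdot,s)\,ds.$$
For radial $f$ and $\alpha>1$, the first term is known to satisfy
\begin{equation}\label{homo}
\|e^{it|\nabla|^\alpha}f\|_{L^q_tL^p_x}\lesssim\|f\|_{\dot H^\gamma},\qquad\frac\alpha q+\frac np=\frac n2-\gamma,
\end{equation}
when $2\le q,p<\infty$, $\frac1q\le(n-\frac12)(\frac12-\frac1p)$ and $(q,p)\ne(2,\frac{4n-2}{2n-3})$ (see \cite{Sh,GW,Ke,CL}). Our concern is the second term, and the estimate
\begin{equation}\label{inhomo}
\Big\||\nabla|^\sigma\int_0^te^{i(t-s)|\nabla|^\alpha}F(\cdot,s)\,ds\Big\|_{L^q_tL^p_x}\lesssim\|F\|_{L^{\tq'}_tL^{\tp'}_x}
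\end{equation}
for $F$ radial in $x$.

Some cases of \eqref{inhomo} follow from \eqref{homo} and the Christ--Kiselev lemma \cite{CK}. As in the non-radial theory for $\alpha=2$ (\cite{F,V}), the true range is larger. Cho, Koh and Seo \cite{CKS} settled the case $q=p$, $\tq=\tp$, $\sigma=0$, $\frac{2n}{2n-1}\le\alpha<2$. They showed that \eqref{inhomo} then holds exactly when
\begin{equation}\label{cks}
\frac1q,\frac1{\tq}<\frac n{2(n+1)}\quad\text{and}\quad\frac1q+\frac1{\tq}=\frac n{n+\alpha},
\end{equation}
and they obtained mixed norm estimates by interpolation. Ovcharov \cite{O} and Schippa \cite{Sc} found other sufficient conditions by running Foschi's argument \cite{F} with radial homogeneous estimates. Guo, Li, Nakanishi and Yan \cite{GLNY} proved a frequency localized (and spherically averaged) estimate for $q=\tq=2$ and $p,\tp>\frac{4n-2}{2n-3}$, when $n\ge3$ and $\alpha\le2$.

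We give a necessary and sufficient condition in which all four exponents are free. Throughout, we put
$$a=\frac1q,\qquad b=\frac1{\tq},\qquad A=\frac12-\frac1p,\qquad B=\frac12-\frac1{\tp}.$$

\begin{thm}\label{main}
Let $n\ge2$, $\alpha>0$, $\alpha\ne1$, $\sigma\in\R$ and $1<q,p,\tq,\tp<\infty$. Then \eqref{inhomo} holds for all radial $F$ if and only if
\begin{equation}\label{basic}
\sigma=\alpha(a+b)-n(A+B),\qquad a+b\le1,\qquad a+b\le(n-\tfrac12)(A+B),
\end{equation}
and the following conditions hold, both as stated and with $(q,p)$ and $(\tq,\tp)$ interchanged:
\begin{itemize}
\item[(i)] $a<nA$ and $a+b<\frac12+nA$.
\item[(ii)] $b\le\frac12+(n-1)A$, with strict inequality if $n\ge3$.
\item[(iii)] $2a+b\le(2n-1)A+\min(nB,\frac12)$, with strict inequality in each of the following three cases:
$$q<\tp';\qquad nB=\tfrac12;\qquad nB<\tfrac12\ \text{ and }\ b=(n-1)B.$$
\end{itemize}
\end{thm}

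\begin{rk}
For $q=p$ and $\tq=\tp$ the inequalities reduce to $a,b<\frac n{2(n+1)}$ and $a+b\le\frac{2n-1}{2n+1}$, so that $\sigma=0$ gives back \eqref{cks}. For general exponents and $\sigma=0$, the last inequality in \eqref{basic} says that $\alpha\ge\frac{2n}{2n-1}$. The condition $2a+b\le(2n-1)A+nB$ is then a real restriction only for $\alpha<\frac{n+1}n$, so it is not seen in the classical case $\alpha=2$, $\sigma=0$. Infinite exponents are not treated in this paper.
\end{rk}

Taking $a=b=\frac12$, a case out of reach of the Christ--Kiselev lemma, we get the following.

\begin{coro}\label{double}
Let $q=\tq=2$, $1<p,\tp<\infty$ and $\sigma=\alpha-n(A+B)$. Then \eqref{inhomo} holds for all radial $F$ if and only if $p,\tp\ge\frac{4n-2}{2n-3}$.
\end{coro}

By the $TT^*$ argument this also gives \eqref{homo} at $(2,\frac{4n-2}{2n-3})$, the point left aside in \cite{GW,GLNY}. The corollary lets us treat potentials with no decay in time. This is the case $r=\infty$ of the scaling-critical classes $L^r_tL^w_x$, which were studied in \cite{CKS} for $r<\infty$.

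\begin{thm}\label{app}
Let $\frac{2n}{2n-1}\le\alpha<2$, $|\gamma|\le\frac\alpha2-\frac n{2n-1}$, $|\gamma|<\frac{n-\alpha}2$ and $p=\frac{2n}{n-\alpha-2\gamma}$. Let $V$ be radial and sufficiently small in $L^\infty_tL^{n/\alpha}_x$. Then for each radial $f\in\dot H^\gamma$, the problem \eqref{cauchy} with $F=Vu$ has a unique radial solution $u\in C(\R;\dot H^\gamma)\cap L^2_tL^p_x$.
\end{thm}

As in \cite{CKS}, we prove Theorem \ref{main} by cutting the forcing term and the solution into dyadic annuli. The main new tool is an estimate between two annuli in which $F$ is measured by an amalgam norm in time (Lemma \ref{local}). It rests on the bilinear method of Carleson--Sj\"olin \cite{CS} and H\"ormander \cite{H}; similar norms appear in Vargas--Vega \cite{VV}. On the boundary of the range, we sum the pieces by a Carleson measure argument.

Section \ref{sec2} contains the proof of Theorem \ref{app}. The conditions of Theorem \ref{main} are shown to be sufficient in Section \ref{sec3} and necessary in Section \ref{sec4}. Two summation lemmas are proved in Section \ref{sec5}.

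\medskip

We write $m=n-1$, $z=b-\frac12$, $y_+=\max(y,0)$ and $\kappa(\omega)=\omega^{1/\alpha}$. The letters $\epsilon,\delta,\delta_0$ denote small positive constants, and $CI$ is the concentric dilate of an interval $I$ by a large constant. We read \eqref{inhomo} as an a priori estimate for Schwartz functions with spatial frequencies in a compact subset of $\R^n\setminus\{0\}$. By time translation, time reversal and conjugation, it is equivalent to the same estimate for $\int_{-\infty}^t$, and it implies the one for $\int_\R$.

\section{Application}\label{sec2}

To prove Theorem \ref{app}, let $A=\frac{\alpha+2\gamma}{2n}$ and $B=\frac{\alpha-2\gamma}{2n}$. Both lie in $[\frac1{2n-1},\frac12)$. Corollary \ref{double} for the pairs $(p,p)$ and $(\tp,\tp)$, together with the $TT^*$ argument, gives
$$\|e^{it|\nabla|^\alpha}f\|_{L^2_tL^p_x}\lesssim\|f\|_{\dot H^\gamma},\qquad\Big\|\int_\R e^{-is|\nabla|^\alpha}F\,ds\Big\|_{\dot H^\gamma}\lesssim\|F\|_{L^2_tL^{\tp'}_x}$$
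for radial functions. For the pair $(p,\tp)$ it gives \eqref{inhomo} with $\sigma=0$. Since $\frac1{\tp'}=\frac1p+\frac\alpha n$, we have
$$\|Vu\|_{L^2_tL^{\tp'}_x}\le\|V\|_{L^\infty_tL^{n/\alpha}_x}\|u\|_{L^2_tL^p_x}.$$
Hence $u\mapsto e^{it|\nabla|^\alpha}f-i\int_0^te^{i(t-s)|\nabla|^\alpha}(Vu)\,ds$ is a contraction on the radial functions in $L^2_tL^p_x$. The second estimate above, applied to $Vu$ cut off to time intervals, shows that the fixed point lies in $C(\R;\dot H^\gamma)$. \qed

\section{Inhomogeneous Strichartz estimates}\label{sec3}

Assume the conditions of Theorem \ref{main}. By (i), $0<A,B<\frac12$. We may also assume
\begin{equation}\label{wlog}
2a>A-B\quad\text{and}\quad2b>B-A.
\end{equation}
Indeed, suppose for instance that $A_1:=B+2a\le A$. From $b<nB$ we get
\begin{gather*}
a+b<nA_1,\qquad b<\tfrac12+mA_1,\qquad2a+b<(2n-1)A_1,\\
2b+a<(2n-1)B+A_1,\qquad a+b<(n-\tfrac12)(A_1+B).
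\end{gather*}
So every inequality of the theorem that involves $A$ holds strictly for $A_1$. This remains true when $A_1$ is slightly decreased, and then \eqref{wlog} holds for $A_1$. The estimate for $A_1$, with $\sigma$ given by scaling, implies the one for $A$ by Sobolev embedding.

Next we pass to one dimension. Let $\Omega(|x|)=\int_{S^{n-1}}e^{ix\cdot\xi'}d\xi'$. Away from the origin $\Omega(r)=\sum_\pm e^{\pm ir}\Omega_\pm(r)$ with symbols $\Omega_\pm$ of order $-m/2$, and
\begin{equation}\label{asym}
\Omega(r)=r^{-m/2}(c_0e^{ir}+\overline{c_0}e^{-ir})+O(r^{-m/2-1}),\qquad c_0\ne0
\end{equation}
(see \cite[Chap. VIII]{St}). Take $\phi\in C_c^\infty(\frac14,4)$ with $\sum_{N\in4^\Z}\phi(\rho/N)=1$. On radial functions, the kernel of $|\nabla|^\sigma\phi(|\nabla|)e^{it|\nabla|^\alpha}$ with respect to $\lambda^md\lambda$ is a constant multiple of
$$\int e^{it\rho^\alpha}\Omega(r\rho)\Omega(\lambda\rho)\phi(\rho)\rho^{\sigma+m}d\rho.$$
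Expanding the amplitudes in Fourier series in $\rho$, we have for $r>0$ and $\frac14\le\rho\le4$
$$\Omega(r\rho)=(1+r)^{-m/2}\sum_\pm\sum_{j\in\Z}c_j^\pm(r)e^{\pm ir\rho+ij\rho},$$
where $\sup_r|c_j^\pm(r)|$ decays rapidly in $j$. This leads to the kernels
$$k(t,\xi)=\int e^{i(t\rho^\alpha-\xi\rho)}\chi(\rho)\,d\rho,\qquad\chi\in C_c^\infty(\tfrac14,4).$$
All bounds below depend on finitely many derivatives of $\chi$, so the series in $j$ can be summed. By van der Corput's lemma and integration by parts, for every $M$,
\begin{equation}\label{kernel}
|k(t,\xi)|\lesssim\begin{cases}(1+|t|+|\xi|)^{-1/2}&\text{always},\\(1+|t|+|\xi|)^{-M}&\text{unless }C^{-1}\le t/\xi\le C.\end{cases}
\end{equation}
In particular, the one-dimensional Strichartz estimates $L^2\to L^{q_1}_tL^{p_1}_r$, $\frac2{q_1}+\frac1{p_1}=\frac12$, $2\le p_1\le\infty$, hold at frequencies of size $1$ (\cite{KT}).

We pair the Duhamel term with a radial function $G$, and absorb the factors $\lambda^{m/\tp'}$ and $r^{m/p'}$ into $F$ and $G$. From now on $F(s,\lambda)$ and $G(t,r)$ are functions on $\R\times(0,\infty)$, and all norms refer to Lebesgue measure. For $R,\Lambda\in4^\Z$ put $F_\Lambda=F1_{[\Lambda,4\Lambda)}(\lambda)$, $G_R=G1_{[R,4R)}(r)$ and
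$$\cB_{R,\Lambda}(F,G)=\int_{s<t}k(t-s,\pm r\pm\lambda)\,\widetilde W(\lambda)F_\Lambda(s,\lambda)\,W(r)G_R(t,r)\,d\lambda\,dr\,ds\,dt.$$
Here the signs are fixed, and $W,\widetilde W$ are any functions with
$$|W(r)|\le\min(r^{m/p},r^{-mA}),\qquad|\widetilde W(\lambda)|\le\min(\lambda^{m/\tp},\lambda^{-mB}).$$
Let $F^N(s,\lambda)=N^{-\alpha/\tq'-1/\tp'}F(N^{-\alpha}s,\lambda/N)$, and define $G^N$ in the same way with $q',p'$. By the scaling condition in \eqref{basic}, the estimate \eqref{inhomo} follows from the next proposition.

\begin{prop}\label{prop}
Under the above assumptions,
$$\sum_{N,R,\Lambda\in4^\Z}|\cB_{R,\Lambda}(F^N,G^N)|\lesssim\|F\|_{L^{\tq'}L^{\tp'}}\|G\|_{L^{q'}L^{p'}}.$$
\end{prop}

\subsection{Proof of Proposition \ref{prop}}

The assumptions are symmetric, so we consider only $\Lambda\le R$. We call a family of pieces $\cB_{R,\Lambda}$ \emph{summable} if its part of the sum obeys the stated bound.

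For $L>0$ let $\|c\|_{\ell^u_LL^v}=(\sum_J\|c\|_{L^v(J)}^u)^{1/u}$, where $J$ runs over the intervals $[jL,(j+1)L)$, $j\in\Z$. Define
\begin{align*}
TF(t,r)&=\iint k(t-s,r-\lambda)F(s,\lambda)\,d\lambda\,ds,\\
Sf(t,r)&=\frac1{2\pi}\int e^{i(t\omega-r\kappa(\omega))}\chi_1(\omega)\widehat f(\omega)\,d\omega,
\end{align*}
where $\chi_1\in C_c^\infty(0,\infty)$ equals $1$ on $[4^{-\alpha},4^\alpha]$. Then $TF=Sf$ with $f=TF(\cdot,0)$. The kernels of $S$ and $SS^*$ also satisfy \eqref{kernel}. The next two lemmas are proved in Subsection \ref{sub2}.

\begin{lem}\label{local}
Let $1\le\Lambda\le R/16$ and $L=\max(\Lambda,R^{1/2})$. Let $A,B\in(0,\frac12)$ be arbitrary, and suppose that
\begin{equation}\label{Deta}
0\le D<A,\qquad0\le\eta<\min(A-D,\tfrac12-A),
\end{equation}
$\frac12(A-D+\eta)\le a_1\le1$ and $\frac12(B-D)_+\le b_1\le\frac12-D$. Put
$$\tfrac1u=\tfrac12+D-\eta,\qquad\tfrac1v=1-b_1,\qquad h=\max\big(D-B,\tfrac12(D-B)\big).$$
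If $F$ is supported in $|\lambda|\le4\Lambda$ and $I$ is an interval of length $R$, then
$$\|TF\|_{L^{1/a_1}_t(I;L^p_r[R,4R])}\lesssim R^{a_1-\frac{A+D}2}\Lambda^{b_1+h}\|F\|_{\ell^u_LL^v_sL^{\tp'}_\lambda}.$$
\end{lem}

\begin{lem}\label{edge}
Let $4<p<\infty$, and let $p_1$ be sufficiently close to $p$. If $\Lambda\ge1$ and $F$ is supported in $|\lambda|\le4\Lambda$, then
$$\Big(\sum_{R\ge\Lambda^2}R^{1-\frac p2}\|TF\|^p_{L^p_t(\R;L^{p_1}_r[R,4R])}\Big)^{1/p}\lesssim\Lambda^{\frac{1-B}2}\|F\|_{L^p_sL^{\tp'}_\lambda}.$$
\end{lem}

\noindent\textbf{Summation criteria.}
The following two lemmas are proved in Section \ref{sec5}.

\begin{lem}\label{sum1}
Suppose that
\begin{equation}\label{a0b0}
0<a_0<\min(a,\tfrac12),\qquad0<b_0<\min(b,\tfrac12+A),\qquad a_0+b_0<1.
\end{equation}
With $I$ running over the intervals $[j\tau,(j+1)\tau)$, put
$$[c,d]_\tau=\tau^{a_0+b_0-a-b}\sum_I\|c\|_{L^{1/(1-b_0)}(CI)}\|d\|_{L^{1/(1-a_0)}(I)}.$$
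Then $\sum_i[c_i,d_i]_{\tau_i}\lesssim\|(c_i)\|_{L^{\tq'}(\ell^{\tp'})}\|(d_i)\|_{L^{q'}(\ell^{p'})}$ for all choices of $\tau_i>0$.
\end{lem}

\begin{lem}\label{sum2}
Let $1\le v<\tq'<u<\infty$. For $L>0$ and an integer $M\ge1$, with $I$ running over the intervals $[jML,(j+1)ML)$, put
$$\Phi_{L,M}(c)=L^{\frac1{\tq'}-\frac1v}\Big(\sum_I\|c1_I\|_{\ell^u_LL^v}^{\tq'}\Big)^{1/\tq'}.$$
Let $L_i$ be distinct terms of a geometric progression with a fixed ratio different from $1$, and let $M_i\ge1$ be distinct powers of $2$. Then $\sum_i\Phi_{L_i,M_i}(c)^{\tq'}\lesssim\|c\|_{\tq'}^{\tq'}$.
\end{lem}

We also use a form of the atomic decomposition in \cite{KT}. Let $g\in L^u$, $1<u<\infty$, have decreasing rearrangement $g^*$. Given $w>0$, write $g=g_++g_-$, where $g_+$ is the part on which $|g|>g^*(w)$. Put
$$K_w(g)=\sum_\pm w^{\mp\delta_0}\|g_\pm\|_{u_\pm},\qquad\frac1{u_\pm}=\frac1u\pm\delta_0.$$
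Then $K_{2^i}(g)\lesssim\sum_j2^{-\delta_0|i-j|}2^{j/u}g^*(2^j)$, and hence $\sum_{w\in2^\Z}K_w(g)^u\lesssim\|g\|_u^u$. We set
$$d_R(t)=\|G_R(t)\|_{p'},\qquad d_{R,w}(t)=K_w(G_R(t))\quad\text{with }u=p',$$
and define $c_\Lambda$, $c_{\Lambda,w}$ in the same way from $F$ and $\tp'$. Thus
\begin{equation}\label{atoms}
\sum_Rd_R(t)^{p'}+\sum_{R,w}d_{R,w}(t)^{p'}\lesssim\|G(t)\|_{p'}^{p'},
\end{equation}
and similarly for $F$. Suppose that a bound in terms of $d_R$ also holds for $A\pm\delta_0$, with $W$ unchanged and the constant multiplied by $w^{\mp\delta_0}$. Splitting $G_R(t)$ as above, we may then replace $d_R$ by $d_{R,w}$ in that bound. The same applies to $B$ and $c_\Lambda$.

Passing from $(F,G)$ to $(F^N,G^N)$ has a simple effect on $[\cdot,\cdot]_\tau$, on $\Phi_{L,M}$ and on the norms $\|c\|_{\tq'}$, $\|d\|_{q'}$. The indices $\Lambda,R,w$ are divided by $N$, and the lengths $\tau,L$ are divided by $N^\alpha$. It follows that a family is summable if it obeys one of the bounds
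\begin{align}
|\cB_{R,\Lambda}|&\lesssim\sum_\tau\varepsilon_{R,\Lambda,\tau}[c_\Lambda,d_R]_\tau\quad\text{with }\sum_{R,\Lambda,\tau}\varepsilon_{R,\Lambda,\tau}<\infty,\label{S1}\\
|\cB_{R,\Lambda}|&\lesssim(\Lambda/R)^\epsilon\,[c_{\Lambda,\Lambda^{1/2}},d_{R,R^{1/2}}]_R.\label{S2}
\end{align}
For \eqref{S1}, apply Lemma \ref{sum1} and \eqref{atoms} to the sum in $N$. For \eqref{S2}, fix $\Lambda/R$ and apply them to the sum in $(N,R)$. This is allowed because each of the pairs $(R/N,R^{1/2}/N)$ and $(\Lambda/N,\Lambda^{1/2}/N)$ determines $(N,R)$.

Two more criteria are available when
\begin{equation}\label{order}
\max(\tq',\tp')\le q_*:=\min(q,p).
\end{equation}
Write $\{y\}=\min(y,1/y)$ and $L=\max(\Lambda,R^{1/2})$, and fix $\vartheta=0$ or $\vartheta=\frac12$. The criteria are
\begin{align}
|\cB_{R,\Lambda}|&\lesssim\{\Lambda\}^\epsilon\,x_{R,\Lambda}(F)\,\|d_{R,R^\vartheta}\|_{q'}\quad\text{with }\sum_Rx_{R,\Lambda}(F)^{\tq'}\lesssim\|c_\Lambda\|_{\tq'}^{\tq'},\label{S3}\\
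|\cB_{R,\Lambda}|&\lesssim\{\Lambda R^{-1/2}\}^\epsilon\,\Phi_{L,R/L}(c_\Lambda)\,\|d_{R,R^{1/2}}\|_{q'}\qquad(R\ge1).\label{S4}
\end{align}
To see this, note that \eqref{atoms}, \eqref{order} and Minkowski's inequality give
$$\sum_\Lambda\|c_\Lambda\|_{\tq'}^{q_*}\lesssim\|F\|_{L^{\tq'}L^{\tp'}}^{q_*},\qquad\sum_{R,w}\|d_{R,w}\|_{q'}^{q_*'}\lesssim\|G\|_{L^{q'}L^{p'}}^{q_*'}.$$
For \eqref{S3}, fix $\Lambda$ and use H\"older's inequality in $(N,R)$ with exponents $q_*$ and $q_*'$. For \eqref{S4}, do the same with $\Lambda R^{-1/2}$ fixed. If $\Lambda/N$ is fixed too, then $LN^{-\alpha}$ is a constant times $R^{(1-\alpha)/2}$, and $R/L$ is a constant times $R^{1/2}$. Since $\alpha\ne1$, Lemma \ref{sum2} controls the sum in $R$.

\medskip

\noindent\textbf{Negligible terms.}
Call a piece, or a part of one, negligible if $k$ is replaced in it by a kernel that is $O((1+R+|t-s|)^{-M})$ for every $M$. By H\"older's inequality such a term is at most a constant times
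$$R^{1/p}\Lambda^{1/\tp}\sum_{\tau=1,2,4,\dots}(R+\tau)^{-M}\tau^{a+b}[c_\Lambda,d_R]_\tau.$$
So \eqref{S1} applies, and we discard such terms from now on. By \eqref{kernel}, all pieces with $R\le4$ are negligible. We therefore assume $R\ge16$.

\medskip

\noindent\textbf{The case $\Lambda\ge R/4$.}
The part $t-s>CR$ is negligible. We cover the rest of $\{s<t\}$ by Whitney squares $J'\times J$ of dyadic side $\tau\lesssim R$, as in \cite{KT,F}. Take $a_0$ and $b_0$ slightly smaller than $\min(a,\frac12)$ and $\min(b,\frac12)$. By \eqref{wlog}, $2a_0>(A-B)_+$ and $2b_0>(B-A)_+$. Without the weights, the operator from $L^{1/(1-b_0)}(J';L^{\tp'})$ to $L^{1/a_0}(J;L^p)$ has norm
$$\lesssim\min\big(\tau^{a_0+b_0},\ \tau^{a_0+b_0-(A+B)/2}\big).$$
The first bound comes from the $L^2$ estimate and Bernstein's inequality. For the second, interpolate the $L^1L^1\to L^\infty L^\infty$ bound $\tau^{-1/2}$, taken with weight $2\min(A,B)$, with the bounds given by the Strichartz estimates. This yields $\tau^{-\min(A,B)}$ when $2a_0=(A-B)_+$ and $2b_0=(B-A)_+$. Then use H\"older's inequality in time. Since $a_0+b_0<1$, squares of the same size can be summed without loss.

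If $2(a+b)>A+B$, we can arrange $2(a_0+b_0)>A+B$. Summing in $\tau$ gives
$$|\cB_{R,\Lambda}|\lesssim R^{-m(A+B)}R^{a+b-(A+B)/2}[c_\Lambda,d_R]_R.$$
The total power of $R$ is nonpositive by \eqref{basic}. Perturbing $A$ and $B$, we obtain \eqref{S2}. If $2(a+b)\le A+B$, then $a,b<\frac12$ and the constant is $R^{-m(A+B)+a+b-a_0-b_0}\log R$. In that case \eqref{S1} applies.

\medskip

\noindent\textbf{The case $\Lambda\le R/16$.}
Now $|\pm r\pm\lambda|\sim R$. If the sign of $r$ is negative, the piece is negligible by \eqref{kernel}. Otherwise we can drop the restriction $s<t$ with a negligible error. After reflecting $\lambda$ if necessary, the piece becomes $\iint T(\widetilde WF_\Lambda)\,WG_R\,dr\,dt$. With another negligible error we may restrict $F$ to $CI$ when $t\in I$ and $|I|=R$. We call the piece \emph{near} if $\Lambda\le R^{1/2}$, and \emph{far} otherwise.

A pair $(D,\eta)$ is \emph{admissible} if \eqref{Deta} holds, $B-D<2b$ and $A-D+\eta\le2a$. It is \emph{strict} if the last inequality is strict as well. For $\Lambda\ge1$ put
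$$\cM=R^{a-\frac{A+D}2-mA}\Lambda^{b+h-mB}(L/\Lambda)^{(z+D)_+}(R/L)^{(z+D-\eta)_+}.$$
For $\Lambda<1$ we use Lemmas \ref{local} and \ref{edge} with $\Lambda=1$. Accordingly, we then define $\cM$ as $\Lambda^{m/\tp}$ times its value at $\Lambda=1$.

If $\Lambda=R^\theta$, then $\cM=R^{E(\theta)}$, where $E$ is affine on $[0,\frac12]$ and on $[\frac12,1]$. Set
\begin{equation}\label{es}
\begin{gathered}
e_0=\tfrac12\big(2a+z-(2n-1)A\big),\qquad e_{1/2}=\tfrac12\big(2a+b-(2n-1)A-nB\big),\\
e_1=a+b-(n-\tfrac12)(A+B).
\end{gathered}
\end{equation}
These numbers are nonpositive by (iii) and \eqref{basic}. Direct computation gives
\begin{equation}\label{E}
\begin{aligned}
E(0)&=a-\tfrac12(A+D)-mA+\tfrac12(z+D)_++\tfrac12(z+D-\eta)_+,\\
E(\tfrac12)&=e_{1/2}+\tfrac14(B-D)_++\tfrac12(z+D-\eta)_+,
\end{aligned}
\end{equation}
and, when $D\le B$,
\begin{equation}\label{gain}
E(1)=e_1,\qquad E(\tfrac12)=\tfrac12\big(E(0)+e_1\big)-\tfrac14\min\big(\eta,(z+D)_+\big).
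\end{equation}

Let $(D,\eta)$ be strict. We apply Lemma \ref{local} with $b_1=\min(b-\delta,\frac12-D)$ in two ways. First, take $a_1=a_0$ slightly above $\frac12(A-D+\eta)$, and let $b_0=\min(b-\delta,\frac12-D+\eta)$. Then \eqref{a0b0} holds, because $A+\eta<\frac12$ and $\eta<\min(A,\frac14)$. Since $v\le\frac1{1-b_0}\le u$, we have $\|c\|_{\ell^u_LL^v}\le L^{b_0-b_1}\|c\|_{1/(1-b_0)}$. Therefore
$$|\cB_{R,\Lambda}|\lesssim\cM\,(R/\Lambda)^\delta\,[c_\Lambda,d_R]_R.$$
If $D<B$, we can perturb $A$ and $B$ in Lemma \ref{local} and so replace $c_\Lambda,d_R$ by $c_{\Lambda,\Lambda^{1/2}},d_{R,R^{1/2}}$. From \eqref{S1}, \eqref{S2} and $e_1\le0$ we draw two conclusions.
\begin{itemize}
\item[(N)] If a strict pair has $E(0)<0$ and $E(\frac12)<0$, the near pieces are summable.
\item[(F)] If a strict pair has $D<B$ and $E(\frac12)<0$, the far pieces are summable.
\end{itemize}
Second, suppose that $\eta>z+D$, so that $v<\tq'<u$. Take $a_1=a$, perturb $A$, and sum over $I$ by H\"older's inequality, using $\tq'\le q$. This gives
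\begin{equation}\label{second}
|\cB_{R,\Lambda}|\lesssim\cM\,(L/\Lambda)^\delta\,\Phi_{L,R/L}(c_\Lambda)\,\|d_{R,R^{1/2}}\|_{q'}.
\end{equation}
If $z+D>0$, then $b_1=\frac12-D$ for small $\delta$, and the factor $(L/\Lambda)^\delta$ is absent.

Next we record what the hypotheses give in the cases of equality. Note that $2(e_{1/2}-e_0)=\frac12-nB$ and $2(e_1-e_{1/2})=b-mB$.
\begin{itemize}
\item If $e_0=0$, then (iii) gives $e_{1/2}<0$ and $q\ge\tp'$, and (i) gives $|z|<A$.
\item If $e_{1/2}=0$, then (iii) gives $e_0<0$, $e_1<0$ and $q\ge\tp'$. Thus $nB<\frac12$ and $b<mB$. It follows that $z<-B$ and, since $a<nA$, that $B<A$.
\item If $z=mA$, then $n=2$ and $\tq'=p$, and (i) gives $a<A$.
\end{itemize}
Since $\tq'\le p$ means $z\le A$, condition \eqref{order} holds in all three cases. It remains to choose $(D,\eta)$. Let $\mu=\min(A,B)$.

\smallskip

\emph{Case 1: $z>-\mu$.} Let $\zeta=\min(z,\,2a-A,\,A-\epsilon,\,\frac12-A-\epsilon)$. By \eqref{wlog} and $a>0$, we have $\zeta>-\mu$. Take $D$ slightly larger than $(-\zeta)_+$, and $\eta=\zeta+D$. This pair is admissible, with $D<\mu$ and $0<\eta\le z+D$. (Here $2b>1-2D>B-D$.) By \eqref{E},
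\begin{align*}
E(0)&=a+z-\tfrac12(A+\zeta)-mA\\
&=\max\big(e_0,\ z-mA,\ a+z-nA+\tfrac\epsilon2,\ a+z-\tfrac14-mA+\tfrac\epsilon2\big).
\end{align*}
For small $\epsilon$ the third entry is negative by (i). The fourth is at most the third if $A\le\frac14$. If $A>\frac14$, it is negative because $a+z\le\frac12$. Hence $E(0)\le0$, and $E(\frac12)<0$ by \eqref{gain}.

Decreasing $\eta$ slightly makes the pair strict and keeps strict inequalities. So (F) handles the far pieces, and (N) handles the near pieces unless $e_0=0$ or $z=mA$. In these two cases we go back to the original pair, for which $\cM\lesssim\{\Lambda\}^\epsilon$ on the near pieces.

If $e_0=0$, then $\zeta=z<2a-A$. Increase $\eta$ slightly. The pair is strict, $\cM$ is unchanged, and $\eta>z+D>0$. Now \eqref{second} and Lemma \ref{sum2} give \eqref{S3}.

If $z=mA$, then $\zeta=2a-A<z$. Suppose first that $\tq'<q$. Apply Lemma \ref{local} with $a_1=a$, $b_1=\frac12-D$, and with $(A\pm\delta_0,\eta\mp\delta_0)$ in place of $(A,\eta)$. The two resulting exponents $u_\pm$ are less than $\tq'$, so we can fix $v_1$ with $u_\pm<v_1<\tq'$. By H\"older's inequality,
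$$\|c1_{CI}\|_{\ell^{u_\pm}_LL^v}\lesssim L^{\eta\mp\delta_0}R^{z+D-\eta\pm\delta_0}R^{\frac1{\tq'}-\frac1{v_1}}\|c\|_{L^{v_1}(CI)}.$$
As $L=R^{1/2}$, the powers containing $\delta_0$ cancel the factor $R^{\mp\delta_0/2}$ from the lemma. Hence
$$|\cB_{R,\Lambda}|\lesssim\cM\,R^{\frac1{\tq'}-\frac1{v_1}}\|c_\Lambda\|_{\ell^q_RL^{v_1}}\|d_{R,1}\|_{q'}\le\cM\,\Phi_{R,R}(c_\Lambda)\,\|d_{R,1}\|_{q'},$$
where $\Phi$ is formed with $(u,v)=(q,v_1)$. Again we have \eqref{S3}.

Suppose next that $z=mA$ and $\tq'=q$. Then $q=p=\tq'$, and $a<A$ means $p>4$. Lemma \ref{edge} gives \eqref{S3} with $\vartheta=0$. Indeed, $R^{-pA}=R^{1-p/2}$, and for $\Lambda\ge1$ the factor in front, including the weight, is $\Lambda^{(1-3B)/2}$. This power is negative because $2B>b>\frac34$.

\smallskip

\emph{Case 2: $z\le-\mu$ and $e_{1/2}<0$.} Let $D_*=\min(A,-z)\ge\mu$ and $\eta=0$. For $\mu\le D\le D_*$, formula \eqref{E} gives
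$$E(\tfrac12)=e_{1/2}<0\ \text{ if }B\le A,\qquad E(\tfrac12)=\tfrac12(a-nA+e_1)<0\ \text{ if }A<B.$$
At $D=D_*$ it gives $E(0)=\max(a-nA,e_0)$. By \eqref{wlog}, the pair $(D,0)$ is strict when $D$ is slightly smaller than $\mu$ or than $D_*$. The first choice handles the far pieces by (F). If $e_0<0$, the second handles the near pieces by (N).

If $e_0=0$, then $B\le-z<A$. Take $D$ slightly larger than $-z$, and $\eta=2(z+D)$. This pair is strict, with $E(0)=0$ and $E(\frac12)=e_{1/2}<0$. So \eqref{second} and Lemma \ref{sum2} give \eqref{S3} for the near pieces.

\smallskip

\emph{Case 3: $z\le-\mu$ and $e_{1/2}=0$.} Here $B<D_*$, $e_0<0$ and $e_1<0$. Let $\eta=0$. For the near pieces take $D$ slightly smaller than $D_*$, so that $E(0)<0=E(\frac12)$. For the far pieces take $D=B$, so that $E(\frac12)=0>E(1)$. Both pairs are strict and satisfy $\eta>z+D$, and in both cases $\cM\lesssim\{\Lambda R^{-1/2}\}^\epsilon$. Thus \eqref{second} gives \eqref{S4}. This completes the proof of Proposition \ref{prop}. \qed

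\subsection{Proofs of Lemmas \ref{local} and \ref{edge}}\label{sub2}

Both proofs use the following bilinear estimate. Let $R\ge1$, $4<p_0<\infty$ and $\frac1{u_0}=1-\frac2{p_0}$. Then
\begin{equation}\label{bil}
\|Sf\,Sg\|_{L^{p_0/2}(\R\times[R,4R])}\lesssim R^{\frac6{p_0}-1}\Big(\iint\frac{|f(s)|^{u_0}|g(s')|^{u_0}}{(R^{1/2}+|s-s'|)^{u_0-1}}\,ds\,ds'\Big)^{1/u_0}.
\end{equation}
To prove it, define for a function $H(s,s')$ and an amplitude $\beta$
$$Q[\beta]H(t,r)=\iint e^{i(t(\omega+\omega')-r(\kappa(\omega)+\kappa(\omega')))}\beta(\omega,\omega')\widehat H(\omega,\omega')\,d\omega\,d\omega',$$
and let $Q=Q[\chi_1\otimes\chi_1]$. By \eqref{kernel}, $|QH|\lesssim R^{-1}\|H\|_1$ for $r\ge R$. Interpolation with change of measure, applied with $H=f\otimes g$, reduces \eqref{bil} to
\begin{equation}\label{L2}
\|QH\|_{L^2(\R\times[R,4R])}^2\lesssim R\iint\frac{|H(s,s')|^2}{R^{1/2}+|s-s'|}\,ds\,ds'.
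\end{equation}

Let $\nu_0=CR^{-1/2}$. Split $\chi_1\otimes\chi_1=\sum_\nu\beta_\nu$ smoothly over $\nu=2^j\nu_0$, $j\ge0$. On the support of $\beta_\nu$ we have $|\omega-\omega'|\sim\nu$ if $\nu>\nu_0$, and $|\omega-\omega'|\lesssim\nu_0$ if $\nu=\nu_0$. Let $\psi$ be a Schwartz function with $|\psi|\ge1$ on $[1,4]$ and with $\widehat\psi$ supported in $[-1,1]$. Since $\kappa''\ne0$, for $\nu>\nu_0$ the Fourier transform of $\psi(r/R)Q[\beta_\nu]H$ is supported where $|\xi+2\kappa(\tau/2)|\sim\nu^2$. These functions are therefore almost orthogonal.

If $\beta$ is bounded and is supported in $\operatorname{supp}\beta_\nu$, then
\begin{equation}\label{Qnu}
\|(1+|r|/R)\psi(r/R)Q[\beta]H\|_{L^2(\R^2)}\lesssim\nu^{-1/2}\|H\|_2.
\end{equation}
For $\nu>\nu_0$ this is Plancherel's theorem, since $(\omega,\omega')\mapsto(\omega+\omega',\kappa(\omega)+\kappa(\omega'))$ is at most two-to-one and has Jacobian of size $\nu$. For $\nu=\nu_0$, Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality give $\|Q[\beta]H(\cdot,r)\|_2\lesssim\nu_0^{1/2}\|H\|_2$, and we integrate in $r$.

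Now write $H=(1+i\frac{s-s'}{\nu R})H_\nu$ and integrate by parts with $\partial_\omega-\partial_{\omega'}$. This gives $Q[\beta_\nu]H=Q[\beta']H_\nu+\frac rRQ[\beta'']H_\nu$, where
$$\beta'=\beta_\nu+(\nu R)^{-1}(\partial_\omega-\partial_{\omega'})\beta_\nu,\qquad\beta''=-i\nu^{-1}(\kappa'(\omega)-\kappa'(\omega'))\beta_\nu.$$
Both amplitudes are bounded, because $\nu^2R\ge1$. So \eqref{L2} follows from \eqref{Qnu} and
$$\sum_\nu\nu^{-1}\Big(1+\frac{|s-s'|}{\nu R}\Big)^{-2}\lesssim\frac R{R^{1/2}+|s-s'|}.$$

We also need a bound for $f=TF(\cdot,0)$ when $F$ is supported in $|\lambda|\le4\Lambda$. Let $0\le B<\frac12$, $\frac B2\le b_1\le\frac12$, $\frac1v=1-b_1$ and $u\ge1$, and let $L\ge\Lambda$ be a power of $2$. Then
\begin{equation}\label{trace}
\|f\|_{\ell^u_LL^2}\lesssim\Lambda^{b_1-B/2}\|F\|_{\ell^u_LL^vL^{\tp'}}.
\end{equation}
Indeed, split $F=\sum F_J$ over time intervals $J$ of length $\Lambda$, and let $f_J=TF_J(\cdot,0)$. Plancherel's theorem, the dual Strichartz estimate and H\"older's inequality on $J$ give $\|f_J\|_2\lesssim\Lambda^{b_1-B/2}\|F_J\|_{L^vL^{\tp'}}$. By \eqref{kernel}, the norm of $f_J$ in $L^2(J+j\Lambda)$ obeys the same bound with an extra factor $(1+|j|)^{-2}$. Since $v\le2$, summing in $j$ gives \eqref{trace}.

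\medskip

\noindent\textbf{Proof of Lemma \ref{local}.}
We claim that, for $0\le\eta<\min(A,\frac12-A)$,
\begin{equation}\label{amal}
\|Sf\|_{L^{2/(A+\eta)}_t(\R;L^p_r[R,4R])}\lesssim R^{\eta/2}\|f\|_{\ell^u_{R^{1/2}}L^2},\qquad\frac1u=\frac12-\eta.
\end{equation}
At $(A,\eta)=(0,0)$ and $(\frac12,0)$ this is a Strichartz estimate. Next take $g=f$ in \eqref{bil}, and let $f_j$ be the restriction of $f$ to $[jR^{1/2},(j+1)R^{1/2})$. Since $\|f_j\|_{u_0}\le R^{\frac14-\frac1{p_0}}\|f_j\|_2$, we get
$$\|Sf\|_{L^{p_0}(\R\times[R,4R])}^2\lesssim R^{\frac3{p_0}-\frac12}\Big(\sum_{j,j'}\frac{\|f_j\|_2^{u_0}\|f_{j'}\|_2^{u_0}}{(1+|j-j'|)^{u_0-1}}\Big)^{1/u_0}.$$
The discrete Hardy--Littlewood--Sobolev inequality now gives \eqref{amal} at $(A,\eta)=(\frac12-\frac1{p_0},\frac3{p_0}-\frac12)$. This point tends to $(\frac14,\frac14)$ as $p_0\to4$, so the claim follows by interpolation.

In \eqref{amal} we have $u\ge2$, so $\|f\|_{\ell^u_{R^{1/2}}L^2}\le\|f\|_{\ell^u_LL^2}$. Together with \eqref{trace}, this proves the lemma for $D=0$ and $2a_1=A+\eta$. For $0<D\le B$, apply that case with $(A,B,\eta,b_1)$ replaced by $(1-2D)^{-1}(A-D,B-D,\eta,b_1)$. Interpolate it with
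$$\|TF\|_{L^\infty(\R\times[R,4R])}\lesssim R^{-1/2}\|F\|_{L^1L^1},$$
giving the latter the weight $2D$. We obtain the constant $R^{\eta/2-D}\Lambda^{b_1-(B-D)/2}$ at $2a_1=A-D+\eta$, as required. Larger $a_1$ follow from H\"older's inequality on $I$. For $D>B$, use the result with $B$ replaced by $D$, and then H\"older's inequality in $\lambda$, which costs $\Lambda^{D-B}$. \qed

\medskip

\noindent\textbf{Proof of Lemma \ref{edge}.}
By \eqref{trace} with $b_1=\frac12$ and $L=\Lambda$, and by H\"older's inequality, it suffices to prove
\begin{equation}\label{edge2}
\sum_{R\ge\Lambda^2}R\,\|R^{-1/2}Sf\|^p_{L^p_t(\R;L^{p_1}_r[R,4R])}\lesssim\Lambda\,\|\Lambda^{-1/2}f\|^p_{\ell^p_\Lambda L^2}.
\end{equation}
We use level sets and weak orthogonality between scales, in the spirit of \cite{HNS}.

Let $f\in L^2$ satisfy $\|f\|_{\ell^\infty_\Lambda L^2}\le\Lambda^{1/2}$, and fix $p_0>4$. By \eqref{kernel}, $|Sf|\lesssim R^{1/2}$ for $r\sim R$. For $|I|=R$ put $w_I(s)=(1+\operatorname{dist}(s,I)/R)^{-1}$. Then for every $g$,
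\begin{equation}\label{box}
\|Sf\,Sg\|_{L^{p_0/2}(I\times[R,4R])}\lesssim R^{1/2}\|w_Ig\|_2.
\end{equation}
Indeed, the parts of $f$ and $g$ outside $CI$ are handled by \eqref{kernel}. For the rest we use \eqref{bil}. Since $\Lambda\le R^{1/2}$, the integral in $s$ there is $O(R^{2-u_0})$, and $\|g\|_{L^{u_0}(CI)}\lesssim R^{1/u_0-1/2}\|w_Ig\|_2$.

Let $X_R=\{(t,r):R\le r<4R,\ |Sf|>yR^{1/2}\}$. This set is empty unless $y\lesssim1$. By \eqref{box} with $g=f$, it meets each box $I\times[R,4R]$ in measure $O(y^{-p_0})$. Using H\"older's inequality and \eqref{box} on each box, and summing over $I$, we find
$$\|Sg\|_{L^2(X_R)}\lesssim y^{1-p_0/2}\|g\|_2.$$
Put $g_R=R^{1/2}S^*(1_{X_R}\operatorname{sgn}Sf)$. Then
$$\langle f,g_R\rangle\ge yR|X_R|,\qquad\|g_R\|_2^2\lesssim y^{2-p_0}R|X_R|.$$
Let $R\le R'/16$ and $R'\le r<4R'$. By \eqref{kernel}, only $O(R'/R)$ boxes contribute to $Sg_R(t,r)$, apart from rapidly decaying tails. Hence $|Sg_R(t,r)|\lesssim y^{-p_0}(R'/R)^{1/2}$, and so
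$$|\langle g_R,g_{R'}\rangle|\lesssim y^{-p_0}R^{-1/2}R'|X_{R'}|.$$
Let $\Sigma=\sum R|X_R|$, taken over finitely many $R\ge\Lambda^2$. We use the last bound for the scales $R\ge y^{-4}$, and the Cauchy--Schwarz inequality for adjacent scales and for the scales $R<y^{-4}$. This gives $\|\sum g_R\|_2^2\lesssim y^{2-p_0}\log(2+1/y)\,\Sigma$. Since $y\Sigma\le\|f\|_2\|\sum g_R\|_2$, we conclude that
$$\Sigma\lesssim y^{-p_0}\log(2+1/y)\|f\|_2^2.$$

Because $y\lesssim1$ and $p_0>4$ is arbitrary, this is the restricted weak type form of \eqref{edge2} for every $p_1=p>4$. The strong form follows from the Marcinkiewicz theorem, applied to $(x_J)\mapsto\sum x_Jf_J$ with fixed $f_J$ supported in $J$ and $\|f_J\|_2=\Lambda^{1/2}$. Next, \eqref{kernel} and the $L^2$ estimate give
$$R^{-1/2}\|Sf\|_{L^\infty_t(\R;L^2_r[R,4R])}\lesssim\Lambda^{-1/2}\|f\|_{\ell^\infty_\Lambda L^2}.$$
Interpolating with this, we get \eqref{edge2} for $p_1$ slightly less than $p$. Larger $p_1$ follow from Sobolev's inequality on $[R,4R]$, since the argument applies equally to $\partial_rS$. \qed

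\section{Sharpness of Theorem \ref{main}}\label{sec4}

Assume \eqref{inhomo}. The identity in \eqref{basic} follows by scaling, and $a+b\le1$ follows from invariance under time translations. For the other conditions we use the version of \eqref{inhomo} with $\int_\R$. It says that
\begin{equation}\label{form}
\mathfrak B(F,G)=\int_0^\infty F^\sharp(\omega)\overline{G^\sharp(\omega)}\,\omega^{\frac{\sigma+n}\alpha-1}d\omega
\end{equation}
is bounded on $L^{\tq'}\mathfrak L^{\tp'}\times L^{q'}\mathfrak L^{p'}$. Here $\mathfrak L^p=L^p(r^mdr)$ and
$$F^\sharp(\omega)=\iint e^{-is\omega}\Omega(\lambda\kappa(\omega))F(s,\lambda)\lambda^m\,d\lambda\,ds.$$
Let $F$ be $f(s)$ times a fixed radial function. We see that for each fixed $\mu\in C_c^\infty(0,\infty)$,
\begin{equation}\label{U}
\|Uf\|_{L^q\mathfrak L^p}\lesssim\|f\|_{\tq'},\qquad Uf(t,r)=\int e^{it\omega}\Omega(r\kappa(\omega))\mu(\omega)\widehat f(\omega)\,d\omega.
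\end{equation}
We choose $\mu\ge0$ equal to $1$ on the interval where $2\le\kappa'\le4$.

\medskip

\noindent\textbf{Condition (i).}
The first inequality is obtained as in \cite{CKS}. If $\widehat f=1$ on the support of $\mu$, stationary phase gives $|Uf|\gtrsim t^{-n/2}$ for large $t$ and $2\le t/r\le4$. Thus $\|Uf(t)\|_{\mathfrak L^p}\gtrsim t^{-nA}$, which forces $a<nA$. In particular $A>0$, and by symmetry $B>0$.

For the second inequality we use Besicovitch sets, as \cite{BCSS} does for the restriction problem. Suppose that $a+z\ge nA$. Then $z>0$, so $q>2$; also $p>2$. Let $\epsilon>0$. The Perron tree construction \cite[Chap. 7]{Fa} gives a finite partition of $[0,1]$ into intervals $J_j$, and numbers $v_j\in[2,4]$, such that the triangles $\{(v_j+sy,y):s\in J_j,\ 0\le y\le1\}$ cover an area less than $\epsilon$. By the change of variables $(t,r)\mapsto(t/r,1/r)$, the strips $\{(t,r):1\le r\le2,\ t-v_jr\in J_j\}$ cover an area $O(\epsilon)$.

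Choose $\psi_j\in C_c^\infty(J_j)$ with $0\le\psi_j\le1$ and $\int\psi_j^2\ge|J_j|/2$, and $\omega_j$ with $\kappa'(\omega_j)=v_j$. Let $f_j(s)=e^{i\omega_js}\psi_j(s/R)$. Substitute $\omega=\omega_j+\tau/R$ in \eqref{U} and use \eqref{asym}. As $R\to\infty$,
$$R^{m/2}|Uf_j(Rt,Rr)|\to c\,(r\kappa(\omega_j))^{-m/2}\psi_j(t-v_jr)$$
uniformly for $t>0$ and $1\le r\le2$, with $c>0$. Let $Z=(\sum_j\psi_j(t-v_jr)^2)^{1/2}$ for $1\le r\le2$. Applying \eqref{U} and Khintchine's inequality to $\sum\pm f_j$, we get
$$R^{a+\frac12-nA}\big(\|Z\|_{L^qL^p}-o(1)\big)\lesssim R^{1-b}.$$
So $\|Z\|_{L^qL^p}\lesssim1$ uniformly in $\epsilon$. But $\|Z\|_2^2\ge\frac12$, and $Z$ is supported in a subset of a fixed rectangle with area $O(\epsilon)$. Since $\min(q,p)>2$, this contradicts H\"older's inequality for small $\epsilon$.

\medskip

\noindent\textbf{Condition (ii).}
Let $\widehat{f_R}=R^z\mu e^{iR\kappa}$. Then $|f_R(s)|\lesssim R^{z-1/2}$, and $f_R(s)=O((R+|s|)^{-M})$ unless $-s\sim R$. Hence $\|f_R\|_{\tq'}\lesssim1$. By \eqref{asym}, $|Uf_R|\gtrsim R^{z-m/2}$ when $|t|\le\epsilon$ and $|r-R|\le\epsilon$. So \eqref{U} gives $z\le mA$.

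Suppose that $z=mA$. Apply \eqref{U} to $\sum_{i=1}^K\pm f_{R_i}$ with rapidly increasing $R_i$, and average over the signs. We get $K^{1/p}\lesssim K^{1/\tq'}$, that is, $z\le A$. Since $A>0$, this forces $n=2$.

\medskip

\noindent\textbf{Condition (iii) and the last condition in \eqref{basic}.}
Fix a small $\epsilon$, and let $w$ be large. Let $\Gamma$ be the union of the cells
$$\Gamma_j=\{(s,\lambda):\pi j\le\lambda<\pi(j+1),\ |s-\pi j/\alpha|\le\epsilon w\},\qquad\epsilon^{-1}\le j\le\epsilon w^2.$$
If $|\omega-1|\le1/w$, then $\kappa(\omega)=1+(\omega-1)/\alpha+O(w^{-2})$. So for $|s-\pi j/\alpha|\le\epsilon w$, formula \eqref{asym} gives
$$e^{-is(\omega-1)}\int_{\pi j}^{\pi(j+1)}e^{-i\lambda}\Omega(\lambda\kappa(\omega))\lambda^m\,d\lambda=c_0\pi(\pi j)^{m/2}(1+O(\epsilon)).$$
Let $H,H'\ge0$ be supported in $\Gamma$ and independent of the radial variable on each cell. Fix a nonzero $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$. Let $G=e^{i(t-r)}H'$. Let $F$ be obtained from $e^{i(s-\lambda)}H$ by the multiplier $\psi(w(\omega-1))$ in the time frequency; its kernel is bounded in $L^1$. Then \eqref{form} gives
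\begin{equation}\label{lower}
\operatorname{Re}\mathfrak B(F,G)\gtrsim w^{-1}\iint H\lambda^{m/2}\,d\lambda\,ds\iint H'r^{m/2}\,dr\,dt.
\end{equation}
Powers of the radial variable are essentially constant on each cell. So by duality, with Lebesgue measure in both norms,
\begin{equation}\label{knapp}
\|r^{-mA}1_\Gamma\|_{L^qL^p}\,\|\lambda^{-mB}1_\Gamma\|_{L^{\tq}L^{\tp}}\lesssim w.
\end{equation}

The cells with $j\sim w^2$ show that the first norm is $\gtrsim w^{2a+\frac12-(2n-1)A}$. For the second norm, the cells with $j\sim1$, $j\sim w$ and $j\sim w^2$ give the lower bounds
$$w^b,\qquad w^{b+\frac12-nB},\qquad w^{2b+\frac12-(2n-1)B}.$$
In the notation \eqref{es}, it follows that $e_0,e_{1/2},e_1\le0$. These are the required non-strict inequalities.

If $nB=\frac12$, then $mB\tp=1$. The part $|s|\le\epsilon w/2$ of $\Gamma$ shows that the second norm is $\gtrsim w^b(\log w)^{1/\tp}$, and hence $e_0<0$. If $b=mB$, then $mB\tq=1$. The part $w\lesssim s\lesssim w^2$ gives the lower bound $w^{b+\frac12-nB}(\log w)^{1/\tq}$, and hence $e_{1/2}<0$.

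It remains to show that equality in (iii) forces $q\ge\tp'$. Let $H'$ be the indicator of the cells with $j\sim w^2$. Let $H$ be the indicator of the cells with $j\sim1$ if $e_0=0$, and of those with $j\sim w$ if $e_{1/2}=0$. Normalize $H$ and $H'$, and rescale $F$ and $G$ isometrically to the frequency $N=w^{1/\alpha}$. By \eqref{lower}, the resulting functions satisfy $\operatorname{Re}\mathfrak B(F_w,G_w)\gtrsim1$.

The function $G_w$ has norm $1$ and is supported in $t\sim w$. The function $F_w$ satisfies $\|F_w(s)\|_{\mathfrak L^{\tp'}}\lesssim(1+|s|)^{-2}$, and it is supported in $\lambda\sim w^{-1/\alpha}$ or $\lambda\sim w^{1-1/\alpha}$, respectively. Take rapidly increasing $w_1,\dots,w_K$. The $G_{w_i}$ have disjoint supports in time, and since $\alpha\ne1$ the $F_{w_i}$ have disjoint supports in space. Averaging over signs $\varepsilon_i$, we obtain
$$K\lesssim\mathbb E\operatorname{Re}\mathfrak B\Big(\sum\varepsilon_iF_{w_i},\sum\varepsilon_iG_{w_i}\Big)\lesssim K^{1/\tp'}K^{1/q'}.$$
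Thus $q\ge\tp'$. Since \eqref{form} is Hermitian, the interchanged conditions are necessary too. \qed

\section{Appendix}\label{sec5}

\noindent\textbf{Proof of Lemma \ref{sum1}.}
Let $\frac1v=1-b_0$, $\frac1{v_1}=1-a_0$ and $\beta=1-a-b\ge0$. Write $M_\nu g(t)=\sup_{I\ni t}|I|^{\nu-1}\int_I|g|$. For every $\tau$,
$$[c,d]_\tau\lesssim\int\big(M_{\beta v}|c|^v\big)^{1/v}\big(M_0|d|^{v_1}\big)^{1/v_1}dt.$$
By \eqref{a0b0} we can choose $u$ with $\max(a_0,\frac1p)<\frac1u<\min(1-b_0,\frac12)$. Then $v<\min(u,\tq')$ and $v_1<\min(u',q')$.

The Fefferman--Stein inequality \cite{FS} says that $M_0$ is bounded on $L^{s_1}(\ell^{s_2})$ for $1<s_1,s_2<\infty$. So $d\mapsto(M_0|d|^{v_1})^{1/v_1}$ is bounded on $L^{q'}(\ell^{u'})$. Likewise $c\mapsto(M_{\beta v}|c|^v)^{1/v}$ maps $L^{\tq'}(\ell^u)$ to $L^q(\ell^u)$. For $\beta=0$ this is the same inequality. For $\beta>0$, dominate $M_{\beta v}$ by the Riesz potential of order $\beta v<1$, and use the Minkowski and Hardy--Littlewood--Sobolev inequalities. Since $\tp'<u$ and $p'<u'$, H\"older's inequality finishes the proof. \qed

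\medskip

\noindent\textbf{Proof of Lemma \ref{sum2}.}
Let $1<u_1<\infty$ be the conjugate exponent of $u/\tq'$. The intervals $J$ of length $L_i$ come in blocks of $M_i$. By duality in each block,
$$\sum_i\Phi_{L_i,M_i}(c)^{\tq'}=\sum_i\sum_{|J|=L_i}y_J|J|\Big(\frac1{|J|}\int_J|c|^v\Big)^{\tq'/v},$$
where $y_J\ge0$ and $\sum y_J^{u_1}\le1$ over each block. Let $Q$ be an interval with $|Q|\ge L_i$. Applying H\"older's inequality in each block that meets $Q$, we get
$$\sum_{J\subset Q,\ |J|=L_i}y_J|J|\lesssim|Q|\Big(M_i^{-1/u_1}+(L_i/|Q|)^{1/u_1}\Big).$$
Summing over the $i$ with $L_i\le|Q|$ gives the Carleson condition $\sum_{J\subset Q}y_J|J|\lesssim|Q|$.

An interval on which the mean of $|c|^v$ exceeds $\tau$ lies in a component of the open set $\{M_0|c|^v>\tau\}$. So the sum of $y_J|J|$ over such intervals is $\lesssim|\{M_0|c|^v>\tau\}|$. Integrating in $\tau$, and using the maximal theorem with exponent $\tq'/v>1$, we conclude that
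$$\sum_i\Phi_{L_i,M_i}(c)^{\tq'}\lesssim\int(M_0|c|^v)^{\tq'/v}dt\lesssim\|c\|_{\tq'}^{\tq'}.$$
This proves the lemma. \qed

\end{document}
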